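\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dg}[2]{\Vert #1-#2\Vert_g}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\title[Diameter of random polytopes]{The role of the dimension in the diameter of random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the intersection of $n$ halfspaces tangent to the unit sphere of $\R^d$ at independent uniform points. For large $n$, the diameter of its graph is known to lie between constant multiples of $d\,n^{1/(d-1)}$ and $d^2n^{1/(d-1)}$. The bounds for its polar, the convex hull of the points, also differ by a factor $d$. Bonnet, Dadush, Grupel, Huiberts and Livshyts asked for the gap to be closed. We close it for the convex hull, whose diameter is of order $n^{1/(d-1)}$. For the intersection we raise the lower bound to $d^{3/2}n^{1/(d-1)}$, and we prove that the exponent $3/2$ is exact unless the linear Hirsch conjecture is false. An unconditional matching upper bound is not obtained. The lower bound extends to all rotation invariant distributions with log-concave marginals, and it gives a stronger lower bound for the diameter of smoothed polytopes.
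\end{abstract}

\maketitle

\section{Introduction}

The diameter of a polytope is the largest graph distance between two of its vertices. It limits how fast any version of the simplex method can be. The Hirsch conjecture, which bounded it by the number of facets minus the dimension, fails for unbounded polyhedra \cite{KW} and for polytopes \cite{Santos}, but the counterexamples exceed the bound only by a constant factor. Whether the diameter is always at most a constant times the number of facets is the \emph{linear Hirsch conjecture}, see \cite{KS}. The general upper bounds are quasi-polynomial \cite{KK,LGY}.

More can be said about random polytopes. Let $A$ consist of a Poisson number, with mean $n$, of independent uniform points of the unit sphere $\Sph$, and put
\begin{equation}\label{PQ}
P=\{x\in\R^d\colon \ip ax\le1\text{ for all }a\in A\},\qquad Q=\conv A .
\end{equation}
Borgwardt \cite{Bor} determined the expected size of a planar shadow of $P$, and Borgwardt and Huhn \cite{BHuhn} gave a first lower bound on its diameter. The strongest results known to us are due to Bonnet, Dadush, Grupel, Huiberts and Livshyts \cite{BDGHL}. Here and below $c,C$ are positive absolute constants. For $n\ge C^d$, with a probability that tends to one as $n\to\infty$,
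\begin{equation}\label{known}
\begin{aligned}
c\,d\,n^{1/(d-1)}&\le\diam P\le C\big(d^2n^{1/(d-1)}+d^54^d\big),\\
c\,n^{1/(d-1)}&\le\diam Q\le C\big(d\,n^{1/(d-1)}+d^54^d\big).
\end{aligned}
\end{equation}
One of the two open problems stated in \cite{BDGHL} is to close the factor $d$ gap when $n$ is large.

We show that the lower bound in \eqref{known} is the true order for $Q$, and that it is too small for $P$ by a factor of at least $\sqrt d$. We also bound $\diam P$ from above by the worst-case diameter of polyhedra with $d^{1+o(1)}$ facets. The problem is thus settled for $Q$. For $P$ the answer is $d^{3/2+o(1)}n^{1/(d-1)}$ if the linear Hirsch conjecture holds. Without that conjecture, a gap of $\sqrt d$ remains.

Our problem is related to the analysis of the randomized halfspace depth by Nagy, Dyckerhoff and Mozharovskyi \cite{NDM}. For a spherically symmetric distribution, the level sets of that depth are homothets of $P$. In \cite{NDM} the approximation error is tied to the largest hole among the random directions by two observations. Tilting a direction by an angle $\varepsilon$ changes the relevant projection only by the factor $\cos\varepsilon$, and every hole produces a point where the approximation is poor. Applied to the largest hole, this shows that $P$ is nearly round, a fact also used in \cite{BDGHL,BH} and in our upper bounds. We apply similar estimates locally, at each point of a path and to $d/2$ constraints at once. A path that advances quickly must then pass many unusually large holes or unusually dense clusters, and we show that these do not line up.

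Section~\ref{sec:notation} fixes the notation, and the main theorems are stated in Section~\ref{sec:main}. They are applied to particular distributions in Section~\ref{sec:examples} and discussed in Section~\ref{sec:discussion}. The lower bound is proved in Appendix~\ref{app:lower}, and the upper bounds in Appendix~\ref{app:upper}.

\section{Random polytopes and the maximal spacing}\label{sec:notation}

For $u,v\in\Sph$ let $\dg uv=\arccos\ip uv$. Write $C(u,\varphi)$ for the closed cap with centre $u$ and angular radius $\varphi$, and $m_d(\varphi)$ for its normalized area, with $m_d(\varphi)=1$ for $\varphi\ge\pi$. Since $m_d(\varphi)$ is proportional to $\int_0^\varphi\sin^{d-2}\theta\dd\theta$, for $\lambda\ge1$ and $\varphi\le\pi$ we have
\begin{equation}\label{caps}
m_d(\lambda\varphi)\le\lambda^{d-1}m_d(\varphi),\qquad(\varphi/\pi)^{d-1}\le m_d(\varphi)\le\varphi^{d-1}.
\end{equation}
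The \emph{maximal spacing} of $A\subset\Sph$ is $S=\max_{u\in\Sph}\min_{a\in A}\dg ua$. The polytope $P$ contains the unit ball, and if $S<\pi/2$, then
\begin{equation}\label{round}
\Vert x\Vert\le1/\cos S\quad\text{for all }x\in P.
\end{equation}
The \emph{direction} of $x\neq0$ is $x/\Vert x\Vert$. A point $a\in A$ is \emph{tight} at $x$ if $\ip ax=1$.

For the lower bound, the points of $A$ may follow any rotation invariant distribution $\nu$ on $\R^d$, $d\ge2$, whose one-dimensional marginal has a log-concave density $f$. Their number may be $n$, or Poisson with mean $n$. Hyperplanes have $\nu$-measure zero. Almost surely, therefore, exactly $d$ points are tight at each vertex of $P$, and one of them changes along an edge.

Let $\bar F(t)=\int_t^\infty f(s)\dd s$. For $0<p<1/2$ define
\[
\kappa(p)=\frac{\tau f(\tau)}{\bar F(\tau)},\qquad\text{where }\bar F(\tau)=p .
\]
The function $\bar F$ is log-concave \cite{Pre}, so $\log\bar F$ lies below its tangent at $\tau$:
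\begin{equation}\label{tangent}
\bar F\big(\tau(1+x)\big)\le p\,e^{-\kappa(p)x}\quad\text{for all }x\in\R .
\end{equation}

Finally, $\Delta(d,N)$ is the largest diameter of a pointed $d$-dimensional polyhedron, possibly unbounded, with at most $N$ facets. The linear Hirsch conjecture is the assertion $\Delta(d,N)\le CN$.

\section{Diameter of random polytopes: Main results}\label{sec:main}

\subsection{The lower bound}

The distribution $\nu$ enters the first theorem through a single number.

\begin{theorem}\label{thm:lower}
There are absolute constants $B,\kappa_0,c>0$ with the following property. Let $n>2Bd$ and $\kappa=\kappa(Bd/n)\ge\kappa_0$. Then, with probability at least $1-e^{-cd\sqrt\kappa}-e^{-cn}$, the polyhedron $P$ is bounded and
\[
\diam P\ge c\,d\sqrt\kappa .
\]
\end{theorem}

The lower bound of \cite{BDGHL} uses the fact that vertices at graph distance $d-1$ share a facet. We use the fact that vertices at distance $d/2$ share $d/2$ facets. On the sphere, this typically forces them to be closer to each other by a factor $\sqrt d$. The proof is in Appendix~\ref{app:lower}.

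\subsection{The upper bounds}

In the next two theorems $A$ is a Poisson process on $\Sph$ with uniform intensity of total mass $n$, as in \eqref{PQ}. The constant $C$ does not depend on $d$.

\begin{theorem}\label{thm:Q}
For every fixed $d\ge3$, with a probability that tends to one as $n\to\infty$,
\[
c\,n^{1/(d-1)}\le\diam Q\le C\,n^{1/(d-1)}.
\]
\end{theorem}

Only the upper bound is new here; the lower bound is \eqref{known}.

\begin{theorem}\label{thm:P}
Let $N_d=d\exp\big(20\sqrt{\log d\,\log\log d}\big)$. For every fixed $d\ge3$, with a probability that tends to one as $n\to\infty$,
\[
\diam P\le C\sqrt d\;\Delta(d,N_d)\,n^{1/(d-1)}.
\]
\end{theorem}

The proofs are in Appendices~\ref{app:Q} and~\ref{app:P}.

\section{Applications to probability distributions}\label{sec:examples}

\subsection{The uniform distribution on the sphere}

Here $f(t)$ is proportional to $(1-t^2)^{(d-3)/2}$, which is log-concave for $d\ge3$. From
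\[
\bar F(\tau)\le\frac1\tau\int_\tau^1tf(t)\dd t=\frac{(1-\tau^2)f(\tau)}{(d-1)\tau}
\]
we get $\kappa(Bd/n)\ge(d-1)\cot^2\varphi$, where $m_d(\varphi)=Bd/n$. By \eqref{caps}, $\varphi\le Cn^{-1/(d-1)}$. Hence $\kappa\ge c\,d\,n^{2/(d-1)}\ge\kappa_0$ for $n\ge C^d$ with $C$ large. Theorems~\ref{thm:lower} and~\ref{thm:P} give the following.

\begin{corollary}\label{cor:sphere}
For $d\ge3$ and $n\ge C^d$, with probability at least $1-2\exp(-c\,d^{3/2}n^{1/(d-1)})$,
\[
\diam P\ge c\,d^{3/2}n^{1/(d-1)}.
\]
If the linear Hirsch conjecture holds, then also $\diam P\le d^{3/2+\varepsilon_d}n^{1/(d-1)}$ with a probability that tends to one as $n\to\infty$, where $\varepsilon_d\to0$ as $d\to\infty$.
\end{corollary}

The two failure probabilities of Theorem~\ref{thm:lower} were combined using $n\ge d^{3/2}n^{1/(d-1)}$, which holds in this range.

\subsection{Gaussian and smoothed constraints}

\begin{example}[Gaussian distribution]
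For the standard Gaussian distribution, $f(\tau)/\bar F(\tau)\ge\tau$. So $\kappa\ge\tau^2\ge\log(n/d)$ once $n\ge Cd$, and Theorem~\ref{thm:lower} yields
\[
\diam P\ge c\,d\sqrt{\log(n/d)}.
\]
This includes the case where $n$ is polynomial in $d$.
\end{example}

\begin{example}[Smoothed polytopes]
Let $d\ge3$, let $\sigma$ be smaller than a suitable absolute constant, and let $n=\lfloor(4/\sigma)^d\rfloor$. Take $a=U+\sigma G$, with $U$ uniform on $\Sph$ and $G$ an independent standard Gaussian vector. The marginal density is a convolution of log-concave densities, and so is log-concave \cite{Pre}.

Put $t=\frac12\sqrt{d\log(1/\sigma)}$. By \eqref{caps}, $\PP(U_1\ge1-\sigma)\ge(\sqrt\sigma/4)^d$. Also $\PP(G_1\ge t+1)\ge e^{-t^2}=\sigma^{d/4}$. Hence $n\bar F(1+\sigma t)\ge\sigma^{-d/4}/2\ge Bd$, and the level $\tau$ with $n\bar F(\tau)=Bd$ is at least $1+\sigma t$. The marginal is a mixture of Gaussians with means at most $1$, so $f(\tau)/\bar F(\tau)\ge(\tau-1)/\sigma^2$. This gives $\kappa\ge t/\sigma$.

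By Theorem~\ref{thm:lower} and Fubini's theorem, there are fixed unit vectors $u_1,\dots,u_n$ such that, with probability at least $1-2e^{-cd/\sqrt\sigma}$,
\[
\diam\{x\colon\ip{u_i+\sigma G_i}x\le1\text{ for all }i\}\ge c\,d^{5/4}\sigma^{-1/2}\big(\log(1/\sigma)\big)^{1/4}.
\]
For the same $n$, the lower bound of Bach and Huiberts \cite{BH} is of order $d^{1/2}\sigma^{-1/2}(\log(4/\sigma))^{-1/4}$. They also perturb the right-hand sides, which we do not.
\end{example}

\section{Discussion}\label{sec:discussion}

The relation $\diam P\ge(d-1)(\diam Q-2)$ of \cite{BDGHL} is far from an equality for spherical random polytopes. By Theorem~\ref{thm:Q} and Corollary~\ref{cor:sphere}, the ratio of the two diameters is at least $c\,d^{3/2}$ for large $n$.

Unconditionally, $\diam P/n^{1/(d-1)}$ now lies between $c\,d^{3/2}$ and $Cd^2$ for large $n$. Theorem~\ref{thm:P} shows what any further progress on the lower bound would entail. A bound $d^{3/2+\varepsilon}$, for a fixed $\varepsilon>0$ and infinitely many $d$, would give polyhedra with $N$ facets and diameter at least $N^{1+\varepsilon/2}$ for arbitrarily large $N$. In the other direction, the proof of Theorem~\ref{thm:P} applies the worst-case quantity $\Delta(d,N_d)$ only to one explicit random polyhedron. A nearly linear bound for that polyhedron would remove the hypothesis from Corollary~\ref{cor:sphere}. We have not proved such a bound.

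\appendix

\section{Proof of the lower bound}\label{app:lower}

We prove Theorem~\ref{thm:lower}. The absolute constant $B\ge1$ is fixed in Section~\ref{app:chains}. Define $\tau$ by $n\bar F(\tau)=Bd$, and put
\[
\mu=n\nu,\qquad h=\kappa^{-1/2},\qquad\delta=20\sqrt B\,h,\qquad H(u,t)=\{a\colon\ip au\ge t\}.
\]
Thus $\mu(H(u,\tau))=Bd$. We choose $\kappa_0$ so large that $\delta\le1/100$.

\subsection{Two estimates for halfspaces}

Let $\dg uv=\theta<\pi$, and let $w$ be the midpoint of the arc from $u$ to $v$. Adding the two defining inequalities gives
\begin{equation}\label{lens}
H(u,\tau)\cap H(v,\tau)\subset H\big(w,\tau/\cos(\theta/2)\big).
\end{equation}
Since $1/\cos(\theta/2)\ge1+\theta^2/8$, inequality \eqref{tangent} yields
\begin{equation}\label{overlap}
\mu\big(H(u,\tau)\cap H(v,\tau)\big)\le Bd\,e^{-\theta^2/(8h^2)}.
\end{equation}
This is trivially true for $\theta=\pi$. We also have
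\begin{equation}\label{difference}
\mu\big(H(u,\tau)\setminus H(v,\tau)\big)\le Bd\,\theta/h .
\end{equation}
To see this, project $a\sim\nu$ onto a plane containing $u$ and $v$. The polar angle of the projection is uniform and independent of its norm $R$. Hence $\nu(H(u,\tau)\setminus H(v,\tau))\le\theta\,\PP(R\ge\tau)/(2\pi)$. If $R\ge\tau$ and the projection makes an angle at most $h$ with $u$, then $\ip au\ge\tau(1-h^2/2)$. By \eqref{tangent},
\[
\frac h\pi\,\PP(R\ge\tau)\le\bar F\big(\tau(1-h^2/2)\big)\le\sqrt e\,\bar F(\tau),
\]
and \eqref{difference} follows.

\subsection{Holes and clusters}

Call $u\in\Sph$ a \emph{hole} if $\ip au\le\tau$ for all $a\in A$. Call it a \emph{cluster} if $H(u,\tau/\cos(\delta/2))$ contains at least $d/2$ points of $A$. In both cases $u$ is \emph{bad}, of type $0$ or $1$ respectively.

A union bound over a net fine enough to detect bad directions would lose a logarithmic factor. We average over nearby directions instead, as in PAC-Bayesian bounds \cite{Cat}. For $y,z\in\Sph$ define the functions
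\[
g^0_{y,z}=\mathbf 1_{H(y,\tau)\setminus H(z,\tau)}-\mathbf 1_{H(y,\tau)\cap H(z,\tau)},\qquad
g^1_{y,z}=B\,\mathbf 1_{H(y,\tau(1+\delta^2/10))}.
\]
Both are at most $B$ and vanish outside $H(y,\tau)$. Put
\[
W^i(y,z)=\sum_{a\in A}g^i_{y,z}(a)-\int\big(e^{g^i_{y,z}}-1\big)\dd\mu .
\]

\begin{lemma}\label{lem:score}
Fix $A$, and let $u$ be bad of type $i$. If $Y,Z$ are independent and uniform on $C(u,h/20)$, then $\E\,W^i(Y,Z)\ge Bd/5$.
\end{lemma}

\begin{proof}
Write $Y=u\cos\beta+\Theta\sin\beta$ with $\Theta\perp u$. Given $\beta$, the vector $\Theta$ is symmetric. So for each $a$, each of the inequalities $\ip aY\le\ip au\cos\beta$ and $\ip aY\ge\ip au\cos\beta$ has probability at least $1/2$.

Let $u$ be a hole. For $a\in A$ the first inequality shows that $\psi=\PP(a\in H(Y,\tau))\le1/2$. Therefore $\E\,g^0_{Y,Z}(a)=\psi(1-\psi)-\psi^2\ge0$. Since $\dg YZ\le h/10$, \eqref{difference} gives
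\[
\int\big(e^{g^0_{Y,Z}}-1\big)\dd\mu\le\Big(\frac{e-1}{10}-\frac{9(1-e^{-1})}{10}\Big)Bd\le-\frac{Bd}5 .
\]

Let $u$ be a cluster. We have $\cos(h/20)/\cos(\delta/2)\ge1+\delta^2/10$. By the second inequality, each of the $d/2$ or more points of the cluster lies in $H(Y,\tau(1+\delta^2/10))$ with probability at least $1/2$. The sum in $W^1$ thus has expectation at least $Bd/4$. By \eqref{tangent}, the integral is at most $e^B\,Bd\,e^{-40B}\le Bd/20$.
\end{proof}

Call $y_1,\dots,y_T\in\Sph$ \emph{sparse} if their pairwise distances are at least $\delta/2$ and, for every $x>0$, each subfamily of diameter at most $x\delta$ has at most $(x+2)^2$ members.

\begin{lemma}\label{lem:moment}
For sparse $y_1,\dots,y_T$, arbitrary $z_1,\dots,z_T$ and arbitrary types $i_1,\dots,i_T$,
\[
\E\exp\Big(\sum_{t=1}^TW^{i_t}(y_t,z_t)\Big)\le e^{dT},
\]
where the expectation is over $A$.
\end{lemma}

\begin{proof}
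Let $g_t=g^{i_t}_{y_t,z_t}$ and $g=\sum_tg_t$. For both a fixed and a Poisson number of points, $\E\exp(\sum_{a\in A}g(a))\le\exp(\int(e^g-1)\dd\mu)$. It suffices to show that
\[
I=\int\Big(e^g-1-\sum_t(e^{g_t}-1)\Big)\dd\mu\le dT .
\]
The integrand vanishes at $a$ unless $a$ lies in $k\ge2$ of the halfspaces $H(y_t,\tau)$, and then it is at most $e^{Bk}+k\le2e^{Bk}$. Let $y_s,y_t$ be a farthest pair among these $k$ directions, and write $\dg{y_s}{y_t}=x_{st}\delta$. As $x_{st}\ge1/2$, we have $k\le(x_{st}+2)^2\le25x_{st}^2$. By \eqref{overlap}, the intersection of the two halfspaces has $\mu$-measure at most $Bd\,e^{-50Bx_{st}^2}$. For each $s$, at most $(2j+2)^2$ indices $t$ have $x_{st}\le j$. Therefore
\[
I\le2Bd\sum_{s<t}e^{-25Bx_{st}^2}\le2BdT\sum_{j\ge1}(2j+2)^2e^{-25B\max\{1/2,\,j-1\}^2}\le dT.\qedhere
\]
\end{proof}

\subsection{Long chains of bad directions are unlikely}\label{app:chains}

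A \emph{chain} is a sequence $u_1,\dots,u_T$ of bad directions such that
\begin{itemize}
\item the pairwise distances are at least $\delta$;
\item for every $x>0$, each subfamily of diameter at most $x\delta$ has at most $(x+1)^2$ members;
\item $\sum_{t\ge2}\dg{u_{t-1}}{u_t}\le8\delta T$.
\end{itemize}

\begin{lemma}\label{lem:chain}
If $B$ is a sufficiently large absolute constant, then the probability that a chain with $T\ge\pi/(16\delta)$ exists is at most $e^{-\pi d/(16\delta)}$.
\end{lemma}

\begin{proof}
Fix such a $T$ and let $\omega=m_d(h/20)$. Let $D$ be the set of all $(y_t,z_t)_{t\le T}$ such that $(y_t)$ is sparse, $\dg{y_t}{z_t}\le h/10$ for all $t$, and $\sum_{t\ge2}\dg{y_{t-1}}{y_t}\le9\delta T$.

We bound the measure of $D$ under the product of uniform distributions. Put $k_1=\lceil\pi/\delta\rceil\le17T$ and $k_t=\lceil\dg{y_{t-1}}{y_t}/\delta\rceil$ for $t\ge2$. These are positive integers with sum at most $27T$. So there are at most $(27e)^T$ possible vectors $(k_t)$, and each has $\prod_tk_t\le27^T$. By \eqref{caps}, a given vector accounts for measure at most
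\[
\prod_tm_d(k_t\delta)\,m_d(h/10)\le\omega^{2T}\prod_t\big(800\sqrt B\,k_t\big)^{d-1}.
\]
Hence $D$ has measure at most $\omega^{2T}(C_1\sqrt B)^{dT}$, with $C_1=21600$. Define
\[
X=\omega^{-2T}\sum_{i\in\{0,1\}^T}\int_D\exp\Big(\sum_tW^{i_t}(y_t,z_t)\Big)\dd y\dd z .
\]
By Lemma~\ref{lem:moment}, $\E X\le(2eC_1\sqrt B)^{dT}$.

If $u_1,\dots,u_T$ is a chain, then $D$ contains the product of the sets $C(u_t,h/20)^2$, which has measure $\omega^{2T}$. Jensen's inequality and Lemma~\ref{lem:score} give $X\ge e^{BdT/5}$. Fix $B$ so large that $2eC_1\sqrt B\,e^{-B/5}\le e^{-2}$. By Markov's inequality, a chain of length $T$ exists with probability at most $e^{-2dT}$. It remains to sum over $T$.
\end{proof}

\subsection{A short path produces a long chain}

By Wendel's theorem \cite{Wen}, $P$ is unbounded with probability at most $e^{-cn}$. Suppose that $P$ is bounded and $\diam P\le d/(100\delta)$. We construct a chain with $T\ge\pi/(16\delta)$. In view of Lemma~\ref{lem:chain}, this proves Theorem~\ref{thm:lower}.

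A \emph{link} is a minimizing geodesic arc on $\Sph$ in which every subarc of length $\delta$ contains a bad direction. Arcs shorter than $\delta$ are links, and so are subarcs of links.

Suppose that at least $d/2$ points of $A$ are tight at both of two vertices. Then the directions of the points of the segment between these vertices form a link. Indeed, take a subarc of length $\delta$ with endpoints $u,u'$, and let $u/s$ and $u'/s'$ be the corresponding points of the segment. If $s\le\tau$, then $u$ is a hole, because $u/s\in P$. The same applies to $s'$. Otherwise the common tight points lie in $H(u,\tau)\cap H(u',\tau)$, and by \eqref{lens} the midpoint of the subarc is a cluster.

The origin is interior to $P$, so two vertices have a negative inner product. Take a shortest path between them and cut it into pieces of at most $\lfloor d/2\rfloor$ edges. The ends of each piece share at least $d/2$ tight points. Thus the directions of the two vertices are joined by a sequence of at most $3\diam P/d+1\le1/(16\delta)$ consecutive links.

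Let $\gamma_1,\dots,\gamma_M$ be such a sequence with $M$ minimal. Its total length $\Lambda$ is at least $\pi/2$. If $s<t$ and two points of $\gamma_s$ and $\gamma_t$ are at distance $x\delta$, we can truncate these two links and replace the links between them by $\lfloor x\rfloor+1$ short arcs. By minimality, $x\ge t-s-2$. In particular, $\gamma_s$ and $\gamma_{s+3j}$ are at distance at least $j\delta$.

Choose a residue class of indices modulo $3$ whose links have total length at least $\Lambda/3$. On each of its links, of length $L$ say, pick a bad direction in each of the subarcs $[2j\delta,(2j+1)\delta]$ with $0\le j<\lfloor L/(2\delta)\rfloor$. List the chosen directions in the order in which they are traversed. Their number is
\[
T\ge\frac{\Lambda}{6\delta}-M\ge\frac\Lambda{8\delta}\ge\frac\pi{16\delta},
\]
since $M\le1/(16\delta)\le\Lambda/(24\delta)$. Their pairwise distances are at least $\delta$. A subfamily of diameter at most $x\delta$ meets at most $x+1$ of the links, and has at most $x+1$ members on each. The consecutive distances sum to at most $\Lambda\le8\delta T$. So the directions form a chain. \qed

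\section{Proofs of the upper bounds}\label{app:upper}

Throughout this appendix $d\ge3$ is fixed, $q=d-1$, and $n\to\infty$. For $d$ below any absolute constant, Theorems~\ref{thm:Q} and~\ref{thm:P} follow from \eqref{known}. We may therefore assume that $d$ is large. Define $r$ by $n\,m_d(r)=1$. By \eqref{caps},
\[
n^{-1/q}\le r\le\pi n^{-1/q}.
\]

\subsection{From local to global bounds}

The \emph{anchor} of $y\in\Sph$ in $P$, or in $Q$, is the vertex that maximizes $\ip y\cdot$. For fixed $y$ it is almost surely unique when the polytope is bounded. Its direction is within distance $S$ of $y$; for $P$ this follows from \eqref{round}.

\begin{lemma}\label{lem:routing}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $G$ be the graph of $P$ or of $Q$, and let $T\ge1$ not depend on $n$. Suppose that for all large $n$ and all $y,y'$ with $\dg y{y'}\le r$ there is an event such that
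\begin{itemize}
\item it is determined by $A\cap C(y,10r)$ and has probability at least $1-\varepsilon_0$;
\item on it, the anchors of $y$ and $y'$ are at distance at most $T$ in $G$.
\end{itemize}
Then $\PP(\diam G\le130\,T/r)\to1$.
\end{lemma}

\begin{proof}
Fix $e\in\Sph$ and an $r$-net of $\Sph$ with $O(n)$ points. By Poisson tail bounds and a union bound over the net, with a probability that tends to one, $S\le r\log n$ and every cap of radius $r\log^3n$ contains at most $(\log n)^{3d}$ points of $A$. Assume this.

We first treat nearby vertices. Let $\varphi=3r\log^2n$ and $z\in\Sph$. The vertices $x$ with $\ip zx\ge\cos\varphi$ induce a connected subgraph, because each is joined to the maximizing face by an increasing path. They include all vertices with direction in $C(z,\varphi)$. In $Q$ there are at most $(\log n)^{3d}$ of them. In $P$, by \eqref{round}, their tight points lie in $C(z,\varphi+2S)$, so there are at most $(\log n)^{3d^2}$. Thus any two vertices with directions in $C(z,\varphi)$ are at distance at most $(\log n)^{3d^2}$.

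For distant vertices we count disjoint crossings, a standard device in percolation theory \cite{Kes}. Let $z$ be a net point. Take a great $2$-sphere whose equator passes through $e$ and $z$, and measure longitude from $e$ towards $z$. Consider the grid of points with longitude $ir$ and latitude $jr$, where
\[
0\le i\le K=\lfloor\dg ez/r\rfloor+1,\qquad0\le j\le W=\lceil\log^2n\rceil .
\]
Neighbouring grid points are at distance at most $r$. Call a grid edge \emph{open} if the event of the lemma holds for its ends. For large $n$, any $L$ grid edges include at least $L/C_2$ whose events depend on disjoint caps, where $C_2$ is absolute.

Suppose that there are fewer than $W/2$ edge-disjoint open paths from $i=0$ to $i=K$. By Menger's theorem and planar duality, some self-avoiding dual path from bottom to top crosses $L\ge W$ edges, at least half of which are not open. This has probability at most
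\[
K\sum_{L\ge W}3^L\,2^L\varepsilon_0^{L/(2C_2)}\le Ke^{-W}
\]
if $\varepsilon_0$ is small. Hence, with a probability that tends to one, it happens for no net point $z$.

The grid has at most $2(K+1)(W+1)$ edges, so one of the $W/2$ or more disjoint open paths has at most $16K\le64/r$ edges. The anchors of its two ends have directions in $C(e,\varphi)$ and $C(z,\varphi)$. Every vertex has its direction within $r$ of a net point. It is therefore within distance $64T/r+2(\log n)^{3d^2}$ of the anchor of $e$.
\end{proof}

\subsection{Local coordinates}

Let $y=e_1$ and $t=\tan(r/2)$. Parametrize the sphere stereographically by
\[
a(p)=\frac{(1-t^2\Vert p\Vert^2,\,2tp)}{1+t^2\Vert p\Vert^2},\qquad p\in\R^q .
\]
The unit ball corresponds to $C(y,r)$, and every ball corresponds to a cap. In these coordinates $A$ has intensity proportional to $(1+t^2\Vert p\Vert^2)^{-q}$. On $\{\Vert p\Vert\le4\}$ it therefore converges in total variation to the homogeneous Poisson process for which a ball of radius $R$ has mean count $R^q$. All events below depend only on the points in this window, which lies in $C(y,4r)$. We compute their probabilities for the homogeneous process, at the cost of an error that vanishes as $n\to\infty$.

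For $\Theta$ uniform on the unit sphere of $\R^q$ and a unit vector $v$, we use the standard bounds
\begin{equation}\label{subgauss}
\E\,e^{\lambda\ip\Theta v}\le e^{\lambda^2/(2q)},\qquad\PP(\ip\Theta v\ge s)\le e^{-qs^2/2}\quad(s\ge0).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:Q}}\label{app:Q}

Let $\dg y{y'}\le r/100$, so that $y'=a(\eta)$ with $\Vert\eta\Vert\le1/100$. Except with probability $2\exp(-1.005^q)$, there are points within distance $1.005$ of $0$ and of $\eta$. For large $n$, the two anchors are then points $p,p'$ with $\Vert p\Vert\le1.01$ and $\Vert p'-\eta\Vert\le1.01$.

If $p\ne p'$ and the closed ball with diameter $[p,p']$ contains no third point, then the corresponding cap cuts off an edge of $Q$, and the anchors are adjacent. The expected number of triples that violate this condition is at most
\[
1.01^{2q}\;\E\big(\Vert p-p'\Vert/2\big)^q,
\]
where now $p$ and $p'-\eta$ are independent and uniform in the ball of radius $1.01$. If the angle between $p$ and $p'-\eta$ is at most $2\pi/3$, then $\Vert p-p'\Vert/2\le0.88$. By \eqref{subgauss} the angle is larger with probability at most $e^{-q/8}$, and $\Vert p-p'\Vert/2\le1.015$ always. The expected number is thus at most $2\cdot0.92^q$.

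Split an arc of length at most $r$ into $100$ equal steps. For large $d$, the hypothesis of Lemma~\ref{lem:routing} holds with $T=100$. \qed

\subsection{Proof of Theorem~\ref{thm:P}}\label{app:P}

We may assume that $\Delta(d,N_d)\le d^2$, since otherwise \eqref{known} suffices. Let $\dg y{y'}\le r/\sqrt d$, so that $y'=a(\eta)$ with $\Vert\eta\Vert\le1/\sqrt d$. We show that, except with probability $4/d$, the anchors of $y$ and $y'$ are at distance at most $\Delta(d,N_d)$. Splitting an arc of length at most $r$ into $\lceil\sqrt d\rceil$ steps, Lemma~\ref{lem:routing} then gives the theorem.

The plan is to find a path in a polyhedron defined by few constraints, and to check that the other constraints do not cut it. This is in the spirit of Clarkson's sampling method \cite{Cla}.

\subsubsection*{Notation}
The projective map
\[
(u,w)\mapsto x=\frac{(1+t^2w,\,2tu)}{1-t^2w},\qquad u\in\R^q,\ w<t^{-2},
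\]
turns the constraint $\ip{a(p)}x\le1$ into
\begin{equation}\label{flat}
w\le\Vert p\Vert^2-2\ip pu .
\end{equation}
This says that $p$ is not in the open ball with centre $u$ and squared radius $w+\Vert u\Vert^2$. We call it the ball of $(u,w)$. Uniformly on bounded sets,
\begin{equation}\label{objective}
\ip{y'}x=1+2t^2\big(w+2\ip\eta u-\Vert\eta\Vert^2\big)+O(t^4),
\end{equation}
and the same holds for $y$ with $\eta=0$.

Consider a ball with centre $u\ne0$ and radius $R$, and let $s>0$. A point $p$ of this ball with $\Vert p\Vert^2\ge R^2+\Vert u\Vert^2+s$ satisfies $\ip{p-u}u\ge s/2$. By \eqref{subgauss}, the mean number of such points is at most
\begin{equation}\label{stick}
R^q\exp\Big(-\frac{qs^2}{8R^2\Vert u\Vert^2}\Big).
\end{equation}
For $u=0$ there are no such points.

Write $\ell=\log d$ and $\rho_k=(d\ell^k)^{2/q}$, the squared radius of a ball with mean count $d\ell^k$. For fixed $k,k'$ and $d\to\infty$,
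\[
\rho_k=1+(2+o(1))\frac\ell d,\qquad\rho_k-\rho_{k'}=\big(2(k-k')+o(1)\big)\frac{\log\ell}d .
\]
Put
\[
w_0=\rho_{-7},\quad w_1=\rho_{-6}-\frac1d,\quad\zeta^2=\rho_2-w_0,\quad R_*^2=\rho_2+\zeta^2+8\zeta\sqrt{\ell/d}.
\]
Then $\zeta^2=(18+o(1))(\log\ell)/d$. For large $d$,
\begin{equation}\label{sizes}
w_1-w_0>4\zeta/\sqrt d,\qquad R_*^2\ge\rho_2+4\zeta^2,\qquad R_*^q\le N_d/2 .
\end{equation}
The last bound follows from $R_*^q\le d\ell^2\exp\big(\frac q2(R_*^2-\rho_2)\big)$ and $4\sqrt{18}<20$.

Let $A_*$ be the set of points with $\Vert p\Vert\le R_*$. Let $P_*$ be the polyhedron defined by \eqref{flat} for $p\in A_*$. By Chebyshev's inequality, $|A_*|\le N_d$ except with probability $o(1/d)$.

\subsubsection*{No large holes}
Except with probability $o(1/d)$, every open ball of squared radius $\rho_2$ with centre $\Vert u\Vert\le2\zeta$ meets $A_*$. To see this, take a $(1/d)$-net of the possible centres with at most $(3d)^q$ elements. For a net point $u$, consider the half-ball
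\[
\{p\colon\Vert p-u\Vert<\sqrt{\rho_2}-1/d,\ \ip{p-u}u\le0\}.
\]
By \eqref{sizes} it lies in $\{\Vert p\Vert\le R_*\}$, and its mean count is at least $d\ell^2/6$. So one of these half-balls is empty with probability at most $(3d)^qe^{-d\ell^2/6}$.

\subsubsection*{A moderately large hole}
Except with probability $2/d$, there is $u_1$ with $\Vert u_1\Vert\le\zeta$ and $(u_1,w_1)\in P_*$. We construct it by the Hebb rule for the perceptron, that is, by moving away from the sum of the nearest directions.

Let $J$ be the set of points with $\Vert p\Vert^2\le\rho_{-6}$, and write $\theta_p=p/\Vert p\Vert$. Except with probability $(1+o(1))/d$, all of the following hold:
\[
|J|\le2d/\ell^6,\qquad\min_p\Vert p\Vert^q\ge1/d,\qquad\Big|\sum_{p'\in J\setminus\{p\}}\ip{\theta_p}{\theta_{p'}}\Big|\le\frac12\quad\text{for all }p\in J.
\]
For the last one, given $|J|\le2d/\ell^6$, each sum fails with probability at most $2e^{-c\ell^6}$ by \eqref{subgauss}. Put
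\[
u_1=-\frac{6\ell}d\sum_{p\in J}\theta_p .
\]
Then $\Vert u_1\Vert^2\le108/(d\ell^4)\le\zeta^2$. For $p\in J$ we have
\[
-2\ip p{u_1}\ge6\ell\Vert p\Vert/d\ge5\ell/d\ge w_1-\Vert p\Vert^2,
\]
so \eqref{flat} holds. The points outside $J$ are independent of $u_1$. Apply \eqref{stick} with $R^2=w_1+\Vert u_1\Vert^2$ and $s=1/d-2\Vert u_1\Vert^2\ge1/(2d)$. The probability that one of them violates \eqref{flat} is at most $d\,e^{-c\ell^4}$.

\subsubsection*{A path in $P_*$}
Assume that $|A_*|\le N_d$ and that the last two statements hold. These events depend only on $A_*$. Let $\Omega=P_*\cap\{w\ge w_0\}$.

If $(u,w)\in\Omega$ and $\Vert u\Vert\le2\zeta$, then $w+\Vert u\Vert^2\le\rho_2$, as there are no large holes. Hence $\Vert u\Vert\le\zeta$. The set $\Omega$ is convex and contains $(u_1,w_1)$. It follows that
\begin{equation}\label{local}
\Vert u\Vert\le\zeta\quad\text{and}\quad w+\Vert u\Vert^2\le\rho_2\qquad\text{for all }(u,w)\in\Omega .
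\end{equation}
In particular, $\Omega$ is a polytope.

By \eqref{objective} and the first inequality in \eqref{sizes}, for large $n$ both $\ip y\cdot$ and $\ip{y'}\cdot$ are larger at $(u_1,w_1)$ than anywhere on $\Omega\cap\{w=w_0\}$. Their maxima over $\Omega$ are therefore attained at vertices $v,v'$ of $P_*$ with $w>w_0$. In the original coordinates, $v$ and $v'$ are local maxima, and hence global maxima, over the polyhedron defined by $A_*$.

Now send the hyperplane $w=w_0$ to infinity by a projective map. The set $\Omega\cap\{w>w_0\}$ becomes a pointed $d$-dimensional polyhedron with at most $N_d$ facets. Its graph is the subgraph of $P_*$ induced by the vertices with $w>w_0$. So $v$ and $v'$ are joined in this subgraph by a path of at most $\Delta(d,N_d)\le d^2$ edges. Choose one such path as a function of $A_*$.

\subsubsection*{The path lies in $P$}
The points outside $A_*$ are independent of the path. Apply \eqref{stick} with $s=8\zeta\sqrt{\ell/d}$, using \eqref{local}. The mean number of these points in the closed ball of a given vertex of the path is at most
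\[
d\ell^2\exp\Big(-\frac{8q\ell}{d\rho_2}\Big)\le d^{-6}.
\]
So, except with probability $2d^{-4}$, every vertex of the path satisfies all the constraints. By convexity, the path is then an edge path of $P$. Its ends maximize $\ip y\cdot$ and $\ip{y'}\cdot$ over a polyhedron that contains $P$, so they are the two anchors. The exceptional probabilities add up to at most $4/d$ for large $d$ and $n$. \qed

\end{document}
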